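# Tight bounds for balancing multidimensional macro schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A macro scheme for a $d$-dimensional array partitions the array into boxes, each of which is a single literal symbol or a copy of another box. Its height is the largest number of copies that must be followed to retrieve a symbol. In one dimension, every macro scheme can be brought to logarithmic height at the cost of a logarithmic factor in size, which gives fast random access. We settle the corresponding problem in every fixed dimension $d\ge2$.

If a cubic array of $N$ cells has a macro scheme of size $b$, then its smallest macro scheme of height at most $h$ has worst-case size
$$\tilde\Theta\big(b+\min\{b\,(N/h)^{1-1/d},\,N/h\}\big),$$
for all $b\le N$ and $h$ above polylogarithmic thresholds. In particular, polylogarithmic height can cost a factor of $\tilde\Theta(\sqrt N)$ for images. The lower bound is unconditional and holds over the binary alphabet, even if phrases may overlap, be rotated or have other shapes.

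We also show that retrieving one symbol from a two-dimensional macro scheme is PSPACE-complete. Furthermore, random access with space and time polynomial in $b$ and $\log N$ is possible if and only if $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.

**Keywords:** data compression, two-dimensional strings, macro schemes, random access

## 1 Introduction

Many compressors describe their input by pointing from one part of it to an equal part elsewhere. The general form of such a description is the *macro scheme* of Storer and Szymanski [19], of which the LZ77 parsing is a special case. Images, videos and adjacency matrices also contain many repeats, but their repeats are rectangular regions, which are broken up when the data is written as a string. The study of two-dimensional compression goes back to Lempel and Ziv [12]. Recently, Carfagna et al. [4, 6] extended macro schemes and the other standard repetitiveness measures to two or more dimensions.

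A basic requirement on a compressed representation is *random access*, that is, reading one symbol without decoding the rest. For strings, this costs little. A string of length $n$ with a macro scheme of size $b$ can be accessed in $O(\log n)$ time using $O(b\log n)$ words [10]. The scheme can even be *balanced*: the string has a run-length grammar of size $O(b\log n)$ [16], and hence an LZ-like encoding of that size in which every symbol is $O(\log n)$ copies away from a literal [1]. This number of copies is called the *height* [11]. Encodings of bounded height were studied by Bannai et al. [1] and Lipták et al. [13], and Shibata and Fujie [18] determined their worst-case size relative to LZ77.

Less is known in two dimensions. Grammars support access in logarithmic time [6, 7]. Boneh et al. [2] showed that they cannot be balanced, but that the obstacle disappears once nonterminals may have holes. Two-dimensional block trees [3] were introduced because two-dimensional LZ does not offer access, and they obtain it by restricting which repeats may be used. For macro schemes, which are at least as compact as all of these, the problem has to our knowledge remained open: can they be balanced, or accessed by any other means, with a polylogarithmic overhead?

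**Contributions.** We answer the balancing question negatively and determine the overhead. We also identify the complexity assumption on which the access question depends. Below, the array has $N$ cells and fixed dimension $d\ge2$, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $N$.

1. We show that a macro scheme of size $b$ can be converted into one of height $h$ and size $\tilde O(b+\min\{b(N/h)^{1-1/d},N/h\})$, for any $h\ge\log N$ (Theorem 3). For logarithmic $h$, this is essentially what the block tree technique [3, 4] gives. For larger $h$, we are not aware of an earlier bound of this form.

2. We prove a matching lower bound (Theorem 5). Unlike the bound for grammars in [2], it does not depend on the shape of the phrases: it holds for every copy format in which a phrase is described by $O(\log N)$ bits. For polylogarithmic $h$, it holds even if the given scheme copies only from earlier positions, as LZ77 does.

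3. We show that retrieving a symbol from a macro scheme, and deciding whether a scheme is valid, are PSPACE-complete (Theorem 9). It follows that *some* data structure gives access with space and time polynomial in $b$ and $\log N$ exactly when $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$ (Corollary 10).

## 2 Preliminaries

### 2.1 Arrays

We fix $d\ge2$, and constants may depend on $d$. Let $n\ge2$, $N=n^d$ and $L=\lfloor\log_2 n\rfloor+1$. A *cell* is an element of $\{0,\dots,n-1\}^d$. An *array* $M$ assigns a symbol $M[p]$ to each cell $p$. Cells are ordered lexicographically, and $\|\cdot\|$ denotes the maximum norm. A *box* is a product of $d$ integer intervals, whose lengths are its *sides*.

**Observation 1.** If $B'\subseteq B$ are boxes, then $B\setminus B'$ is a disjoint union of at most $2d$ boxes. A lexicographic suffix of a box is a disjoint union of at most $d$ boxes.

For the first statement, group the cells by the first coordinate in which they leave the range of $B'$, and by whether they lie below or above that range. The second is similar.

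### 2.2 Macro schemes and random access

A *macro scheme* for $M$ [6] partitions the cells into boxes called *phrases*. A *literal* phrase is a single cell, stored with its symbol. A *copy* phrase $B$ is stored with a shift $\delta\ne0$ such that its *source* $B+\delta$ lies in the array and $M[p]=M[p+\delta]$ for all $p\in B$. We call $p+\delta$ the *parent* of $p$.

The scheme must be *valid*: following parents from any cell $p$ must end at a literal. The cells visited, including $p$, form the *chain* of $p$. The *size* of the scheme is its number of phrases, and its *height* is the largest number of steps in a chain. The scheme is *causal* if, for each copy phrase, all cells of the source precede all cells of the phrase.

For example, the $n\times n$ identity matrix has a scheme of size 6 and height $n-1$. The cells $(0,0),(0,1),(1,0)$ are literals. The rest of the first row has shift $(0,-1)$, the rest of the first column has shift $(-1,0)$, and the remaining square has shift $(-1,-1)$.

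Each step along a chain is a point location query among the phrases. For $d=2$, a scheme of size $s$ and height $h$ therefore supports access in $O(h\log n)$ time using $O(s)$ words [17].

We will use the fact that an all-zero box has a causal scheme of size $O(L)$. Start from a literal in its first cell, and repeatedly double the filled part along coordinate $d$, then along coordinate $d-1$, and so on.

## 3 Height-bounded macro schemes

Let $b(M)$ be the size of the smallest macro scheme for $M$, and let $b_h(M)$ be the size of the smallest one of height at most $h$. Our main result is the following.

**Theorem 2.** There is a constant $c$ such that, for $cL^4\le b\le N$ and $h\ge L$,
$$\max\{b_h(M): b(M)\le b\}=\tilde\Theta\big(b+\min\{b\,(N/h)^{1-1/d},\,N/h\}\big).$$
The upper bound holds over every alphabet, and the lower bound holds over $\{0,1\}$.

We prove the lower bound for a more general class of representations. Let $\mathcal F$ be a family of partial maps from cells to cells. An *$\mathcal F$-scheme* for $M$ consists of some literal cells and some maps $\varphi\in\mathcal F$, each satisfying $M[p]=M[\varphi(p)]$ on its whole domain. The domains may overlap. The size is the number of literals plus the number of maps. The height is at most $h$ if every cell can be taken to a literal by at most $h$ applications of the chosen maps.

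The lower bound applies whenever $|\mathcal F|\le n^{O(1)}$. This covers ordinary macro schemes, block trees with blocks of any aspect ratio, and schemes with rotated, reflected or triangular phrases. It also covers the modified height of Bannai et al. [1], in which a cell $p$ of a self-overlapping phrase refers directly to the first of $p+\delta,p+2\delta,\dots$ outside the phrase. Indeed, this map is determined by the box and the shift.

## 4 An algorithm for reducing the height

**Theorem 3.** Given a macro scheme of size $b$ and an integer $h\ge L$, we can compute, in time polynomial in $N$, a macro scheme for the same array of height at most $h$ and size
$$O\big(b+\min\{b\,(NL/h)^{1-1/d},\,N/h\}\big).$$

We first show how to shorten chains by adding literals.

**Lemma 4.** Consider a macro scheme of size $s$, and a set $Z$ of cells such that any $\lambda$ consecutive cells of a chain include a cell of $Z$. For every integer $g\ge1$, the array has a scheme of size at most $s+2d|Z|/g$ and height less than $g\lambda$.

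*Proof.* For $p\in Z$, let $\mu(p)$ be the number of cells of $Z$ on the chain of $p$. Some residue modulo $g$ is taken by $\mu$ on at most $|Z|/g$ cells. Turn these cells into literals. By Observation 1, each of them adds at most $2d$ phrases, and all other cells keep their parents.

Any $g\lambda$ consecutive cells of an old chain include $g$ cells of $Z$ with consecutive values of $\mu$. One of these is now a literal. ∎

*Proof of Theorem 3.* Applying Lemma 4 with $Z$ the set of all cells, $\lambda=1$ and $g=h$ gives size $O(b+N/h)$. For the other bound, let $g=\lfloor h/L\rfloor$ and $k=\lceil g^{1/d}\rceil$. We first modify the scheme so that chains often come close to the boundary of a phrase.

Let $\mathrm{dist}(p)\ge1$ be the distance from $p$ to the nearest point of $\mathbb Z^d$ outside the given phrase containing $p$. For all cells $p,q$,
$$\mathrm{dist}(q)\le\mathrm{dist}(p)+\|p-q\|.\tag{1}$$
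This is the triangle inequality if $p$ and $q$ share a phrase. Otherwise, $p$ itself lies outside the phrase of $q$.

The *margin* $Z$ is the set of cells with $\mathrm{dist}(p)<2k$. For $j\ge1$, *layer* $j$ is the set of cells with $2^jk\le\mathrm{dist}(p)<2^{j+1}k$. Only layers $1,\dots,L-1$ can be nonempty.

Within one phrase, the cells with $\mathrm{dist}(p)\ge t$ form a possibly empty box, obtained by removing $t-1$ positions at both ends of each coordinate range. Hence the cells with $t\le\mathrm{dist}(p)<t'$ form at most $2d$ boxes, each having a side of length at most $2t'$. In particular, $Z$ consists of $O(b)$ boxes, and $|Z|=O(bkn^{d-1})$. These boxes become phrases and keep their old shifts or symbols.

Let $s_j=2^{j-1}k$, and cut the boxes of layer $j$ into *tiles* with all sides at most $s_j$. Each of these boxes has a side of length at most $8s_j$, and $s_j\le n$ if the layer is nonempty. Thus layer $j$ has $O(b(n/s_j)^{d-1})$ tiles. Since $d\ge2$, there are $O(b(n/k)^{d-1})$ tiles in total.

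Let $D$ be a tile of layer $j$, and pick $p\in D$. Let $p'$ be the first cell on the old chain of $p$ with $\mathrm{dist}(p')\le s_j$. It exists because literals have distance 1, and it differs from $p$. Every cell $q$ before $p'$ on the chain has $\mathrm{dist}(q)>s_j$, so $D+(q-p)$ lies inside the phrase of $q$. The whole tile therefore moves rigidly along the chain as far as $D+(p'-p)$. We make $D$ a phrase with this source.

Every new parent lies further along an old chain, so the new scheme is valid. By (1), every cell of the source of $D$ has distance less than $2s_j=2^jk$. It therefore lies in a lower layer or in $Z$. Consequently, any $L$ consecutive cells of a new chain include a cell of $Z$.

Lemma 4 now gives height less than $gL\le h$ and size
$$O\big(b+b(n/k)^{d-1}+bkn^{d-1}/g\big)=O\big(b+b(N/g)^{1-1/d}\big).$$
All steps can be carried out in polynomial time by following the chains explicitly. ∎

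## 5 A matching lower bound

**Theorem 5.** For every constant $c$ there is a constant $c'$ such that the following holds for every family $\mathcal F$ of at most $n^c$ partial maps and every integer $h\ge1$.

(a) If $b\ge c'L^4$, there is a binary array with a macro scheme of size at most $b$, for which every $\mathcal F$-scheme of height at most $h$ has size
$$\Omega\big(\min\{b\,(N/h)^{1-1/d},\,N/h\}\,/\,L^{4d+1}\big).$$

(b) If $b\ge c'hL^3$, there is a binary array with a causal macro scheme of size at most $b$, for which every $\mathcal F$-scheme of height at most $h$ has size
$$\Omega\big(\min\{b\,N^{1-1/d},\,N\}\,/\,(h^dL^{3d+1})\big).$$

Our arrays record the outputs of small programs, with one cell for each configuration. A program repeatedly adds hash values of its input to an accumulator. We show that a single phrase can skip part of this computation for only $O(\log n)$ inputs, whereas a scheme of small height must do so for every input.

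### 5.1 From stack machines to macro schemes

A *stack machine* has $d$ stacks of bits and finitely many states. Each state $q$ has a fixed *depth vector* $(\lambda_1(q),\dots,\lambda_d(q))$. A *configuration* consists of a state $q$ and arbitrary stack contents $x_i\in\{0,1\}^{\lambda_i(q)}$. Each state is of one of three kinds:

- A *push* state pushes a fixed bit onto a fixed stack and moves to a fixed state.
- A *pop* state pops a fixed stack and moves to one of two states, according to the bit popped.
- A *halting* state has all depths zero and outputs a fixed bit.

Transitions must respect the depth vectors. The machine is *total* if it halts from every configuration, whether reachable or not.

We read stacks as coordinates, as Moore [14] did to simulate machines by piecewise linear maps of the plane. Since our depths are fixed, no scaling is needed and the maps are translations. The *frame* of $q$ is a box with sides $2^{\lambda_1(q)},\dots,2^{\lambda_d(q)}$. The configuration $(q,x_1,\dots,x_d)$ lies at offset $(x_1,\dots,x_d)$ in the frame, where each $x_i$ is read as a binary number whose most significant bit is the top of the stack.

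**Lemma 6.** Consider $P$ total stack machines that have the same states $1,\dots,Q$ and the same depth vectors. Let $w$ be a power of two with $(Q+1)w\le n$. Suppose that every frame has all sides at most $w$ and volume at most $w^d/P$.

Then the configurations of all machines can be assigned to distinct cells, independently of the transitions, so that the following holds. The array containing the eventual output in each assigned cell, and 0 in all other cells, has a macro scheme of size $O(PQ+L)$. The scheme is computable in time polynomial in $P$, $Q$ and $L$. It is causal if every transition leads to a state with a smaller number.

*Proof.* For $0\le q\le Q$, let *slab* $q$ consist of the cells whose first coordinate lies in $[qw,(q+1)w)$. For $q\ge1$, take a cube of side $w$ in a corner of slab $q$ and tile it with copies of the frame of $q$. There are at least $P$ copies. Assign the lexicographically first $P$ of them to the $P$ machines.

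A push translates a frame onto one half of the frame of the next state. A pop translates each half of a frame onto the frame of the corresponding next state. The frame of a halting state is one cell, which we make a literal. Thus each frame needs at most two phrases. The parent of a configuration is its successor, which has the same output, and totality gives validity.

Slab 0 and the cells beyond slab $Q$ form two all-zero boxes, which need $O(L)$ phrases. By Observation 1, the unassigned cells of each other slab form $O(1)$ boxes, which we copy from slab 0. If transitions decrease the state number, then all phrases in slabs $1,\dots,Q$ have their sources in earlier slabs, so the scheme is causal. ∎

### 5.2 Hash functions with few states

Let $K=\lceil c\log_2n\rceil+2$, let $1\le\ell\le L$, and let $\eta$ satisfy $4K\le2^\eta<8K$. A *random hash function* on $\{0,1\}^{(d-1)\ell}$ is
$$f(\alpha)=\bigoplus_{i=1}^{K}G_i(A_i\alpha),$$
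where the $\eta\times(d-1)\ell$ matrices $A_i$ over $\mathrm{GF}(2)$ and the tables $G_i:\{0,1\}^\eta\to\{0,1\}$ are independent and uniformly random. We need the following small-bias property, in the sense of Naor and Naor [15].

**Lemma 7.** For every nonempty set $S$ of at most $2K$ arguments,
$$\big|\,\mathbb E\big[(-1)^{\bigoplus_{\alpha\in S}f(\alpha)}\big]\big|\le2^{-K}.$$

*Proof.* The expectation is a product of $K$ factors, one for each $i$. Fix $\alpha\in S$. With probability at least $1-2K/2^\eta\ge1/2$, no other $\beta\in S$ has $A_i\beta=A_i\alpha$. For such an $A_i$, the uniform bit $G_i(A_i\alpha)$ occurs exactly once in the sum, so the conditional expectation is zero. Hence each factor has absolute value at most $1/2$. ∎

A machine keeps the argument $\alpha$, called its *register*, in $d-1$ segments of $\ell$ bits on top of stacks $1,\dots,d-1$. In a *sweep*, it moves each segment in turn to stack $d$ and back, one bit at a time. A bit in transit is held in the state.

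One sweep computes one bit of $A_i\alpha$, with the running parity also held in the state. A *phase* uses $K\eta$ sweeps to add $f(\alpha)$ modulo 2 to an *accumulator* bit. During a phase, the state records:

- the index $i$ and the bits of $A_i\alpha$ computed so far;
- the position within the sweep;
- the running parity, the bit in transit and the accumulator.

A phase thus has $O(K\cdot2^\eta\cdot\ell)=O(L^3)$ states. The states and their depth vectors do not depend on $f$. Only the transitions do.

### 5.3 The hard arrays

Let $m\ge1$ and $P\ge1$ be parameters. Each of $P$ machines has its own random hash functions $f_{r,\theta}$, for $r\in\{0,1,2\}$ and $0\le\theta\le m$. All these functions are independent. We call $r$ the *class* of $f_{r,\theta}$.

A *round of type* $\theta$ consists of three phases, using $f_{0,\theta}$, $f_{2,\theta}$ and $f_{1,\theta}$ in this order. Procedure $R_0$ is a round of type 0. For $j\ge1$, procedure $R_j$ calls $R_{j-1}$, performs a round of type $j$, and calls $R_{j-1}$ again. The machine executes $R_m$, empties its stacks, and outputs the accumulator.

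There are $T=2^{m+1}-1$ rounds. Number the rounds $T,\dots,1$ and the phases $3T,\dots,1$ in order of execution. Round $t$ has type $\nu(t)$, the exponent of the largest power of two dividing $t$. Phase $e$ therefore uses $f_{e\bmod3,\;\nu(\lceil e/3\rceil)}$.

We use two implementations.

**Recursive.** Here $m=d\kappa$ for an integer $\kappa$, and the code of each procedure is written once. Before each call, $R_j$ pushes a *return bit* indicating which of its two calls is being made, and it pops this bit after the call. Each stack receives the return bits of $\kappa$ of the procedures $R_1,\dots,R_m$. Return bits lie underneath the register. To reach them on a stack $i<d$, the machine temporarily moves segment $i$ to stack $d$.

This implementation has $O(mL^3)$ states. Every stack has depth at most $\ell+\kappa$, and the depths sum to at most $(d-1)\ell+d\kappa$.

**Unrolled.** The $T$ rounds are written out one after another, and there are no return bits. This takes $O(TL^3)$ states. They can be numbered, independently of the hash functions, so that every transition decreases the number. The same depth bounds hold with $\kappa=0$.

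In both implementations, every configuration represents some point in the execution of $R_m$ or in the final emptying of the stacks. In particular, every assignment of the return bits is meaningful. The machines are therefore total. Let $M$ be their array from Lemma 6; we choose parameters satisfying its hypotheses in Section 5.5.

The *time* $\tau(p)$ of a cell is the number of phases that its configuration has not yet completed. Unassigned cells have time 0. A cell of positive time has a *label* $u(p)$, consisting of the index of its machine and the contents of its register. There are
$$U=P\cdot2^{(d-1)\ell}$$
labels. Times and labels do not depend on the hash functions.

For a label $u$, let $F_e(u)$ be the hash value that its machine adds in phase $e$ for its register. If $\tau(p)\ge1$, then
$$M[p]=a(p)\oplus\bigoplus_{e=1}^{\tau(p)-1}F_e(u(p)),\tag{2}$$
where $a(p)$ is the accumulator at the end of phase $\tau(p)$ when the machine starts from $p$. The bit $a(p)$ depends only on functions of class $\tau(p)\bmod3$. If $\tau(p)=0$, then $M[p]$ depends on no hash function.

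### 5.4 Bounding the use of one phrase

An ordered pair of cells $(p,p')$ is a *leap* if $\tau(p)\ge4$ and one of the following holds:

- $\tau(p')\le\tau(p)-4$;
- $p'$ has a label different from $u(p)$.

The label of the leap is $u(p)$. A map $\varphi$ *serves* a label if some pair $(p,\varphi(p))$ is a leap with that label. These notions are independent of the hash functions.

**Lemma 8.** The hash functions can be chosen so that every $\varphi\in\mathcal F$ satisfying $M[p]=M[\varphi(p)]$ on its domain serves fewer than $6K$ labels. For such a choice, every $\mathcal F$-scheme for $M$ of height at most $T-2$ has size at least $U/(6K)$.

*Proof.* We first show that each leap $(p,p')$ imposes a nontrivial linear condition. Assign to it a class $r$ different from both $\tau(p)\bmod3$ and $\tau(p')\bmod3$, and fix all functions of the other two classes. By (2), $M[p]\oplus M[p']$ is then a constant plus a linear form $X$ over $\mathrm{GF}(2)$. Its variables are the values of class-$r$ functions, one variable for each type and label, and only the labels of $p$ and $p'$ occur.

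We claim that some variable with label $u(p)$ has coefficient 1 in $X$. The terms with this label are the $F_e(u(p))$ with $e\equiv r\pmod3$ and $e\in I$, where
$$I=\begin{cases}[\tau(p'),\,\tau(p)-1]&\text{if }p'\text{ has label }u(p),\\ [1,\,\tau(p)-1]&\text{otherwise.}\end{cases}$$
By the definition of a leap, $I$ contains at least three integers. The terms therefore come from a nonempty interval of rounds, one from each round. Every interval of positive integers contains a unique number maximizing $\nu$, because between two numbers with the same value of $\nu$ there is one with a larger value. The variable of this maximum type occurs exactly once, which proves the claim.

Now let $\varphi\in\mathcal F$ serve at least $6K$ labels, and choose one leap $(p,\varphi(p))$ for each of them. At least $2K$ of these leaps are assigned the same class $r$. Select $K$ of them in sequence, so that the label of each selected leap differs from the labels of both cells of every earlier one. This is possible because each selection excludes at most two labels.

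Fix the functions of the other classes, and let $X_1,\dots,X_K$ be the forms of the selected leaps. For a nonempty $J\subseteq\{1,\dots,K\}$, put $X_J=\bigoplus_{i\in J}X_i$. The form $X_J$ is nonzero, since the variable provided by the claim for $i=\max J$ occurs in no earlier form. It involves at most $2K$ labels. Lemma 7 and the independence of the functions give $|\mathbb E[(-1)^{X_J}]|\le2^{-K}$. Hence, for any bits $y_1,\dots,y_K$,
$$\Pr[X_i=y_i\text{ for all }i]=2^{-K}\sum_{J\subseteq\{1,\dots,K\}}(-1)^{\bigoplus_{i\in J}y_i}\,\mathbb E\big[(-1)^{X_J}\big]\le2^{1-K}.$$
So $M[p]=M[\varphi(p)]$ holds on the whole domain of $\varphi$ with probability at most $2^{1-K}$. Since $|\mathcal F|\cdot2^{1-K}\le1/2$, a union bound proves the first statement.

For the second statement, take any label $u$ and the cell of the initial configuration with that label and accumulator 0. This cell has time $3T$. It reaches a literal in at most $T-2$ applications of the maps of the scheme.

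A step from a cell of time at least 4 that is not a leap preserves the label and decreases the time by at most 3. Up to the first leap, all cells on the path therefore have label $u$ and time at least $3T-3(T-2)=6$. Thus either the literal has label $u$, or some map of the scheme serves $u$. A literal accounts for at most one label, and a map for fewer than $6K$. ∎

### 5.5 Choosing the parameters

*Proof of Theorem 5.* Whenever the claimed bound is $O(1)$, the all-zero array suffices, since every scheme contains a literal.

(a) We may assume $h<N$. Let $\kappa$ be the least integer with $2^{d\kappa}>h$, and use the recursive implementation with $m=d\kappa$. Then $\kappa\le L$, $2^\kappa\le2h^{1/d}$ and $T\ge2h+1\ge h+2$.

Let $Q=\Theta(L^4)$ bound the number of states for all $\ell\le L$, and add unused halting states to reach exactly $Q$. Let $\ell$ be the largest integer with $(Q+1)2^{\ell+\kappa}\le n$. Then
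$$2^\ell>\frac{(N/h)^{1/d}}{4(Q+1)}.$$
If $\ell<1$, then $N/h=O(Q^d)$ and the claimed bound is $O(1)$.

Otherwise, let $w=2^{\ell+\kappa}$. Every frame has all sides at most $w$ and volume at most $2^{(d-1)\ell+d\kappa}=w^d/2^\ell$. So Lemma 6 applies for every $P\le2^\ell$, and gives a scheme of size at most $c''PQ$ for a constant $c''$. Choose
$$P=\min\{2^\ell,\ \lfloor b/(c''Q)\rfloor\},$$
which is positive if $c'$ is large enough. Then $b(M)\le b$, and
$$U=P\cdot2^{(d-1)\ell}=\Omega\big(\min\{N/h,\ b(N/h)^{1-1/d}\}/Q^d\big).$$
Since $K=O(L)$, Lemma 8 gives the claim.

(b) Let $m$ be the least integer with $2^m>h$, and use the unrolled implementation. Then $h+2\le T=O(h)$, and the scheme of Lemma 6 is causal. Repeat the argument with $\kappa=0$ and $Q=\Theta(hL^3)$. Now $2^\ell>n/(2(Q+1))$. If $\ell<1$, the claimed bound is $O(1)$. Otherwise
$$U=\Omega\big(\min\{N,\ bN^{1-1/d}\}/Q^d\big),$$
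and Lemma 8 applies again. ∎

*Proof of Theorem 2.* The upper bound is Theorem 3. Theorem 5(a), applied to the at most $n^{3d}$ translations of boxes, gives the second term of the lower bound.

For the first term, consider the $2^{\lfloor b/2\rfloor}$ binary arrays that are zero outside the first $\lfloor b/2\rfloor$ cells. Each has a scheme of size $b/2+O(L)\le b$. A scheme of size $s$ is described by $O(sL)$ bits, so one of these arrays has $b_h(M)\ge b(M)=\Omega(b/L)$. ∎

## 6 Random access by arbitrary data structures

Theorem 5 concerns representations that copy between cells of the array. We now allow any representation. Here coordinates are written in binary, so a scheme of size $b$ for a binary array takes $O(b\log n)$ bits. Related PSPACE-hardness results for iterated piecewise linear maps were given by Eppstein [8].

**Theorem 9.** For every fixed $d\ge2$, the following problems are PSPACE-complete over the binary alphabet.

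(a) Given a macro scheme and a cell $p$, decide whether $M[p]=1$.

(b) Given a partition into literals and boxes with shifts, decide whether it is valid.

*Proof.* Both problems are solved in polynomial space by following parents for at most $N$ steps, from one cell or from every cell in turn.

For hardness, consider programs with a register of $\ell$ bits. An instruction either outputs a bit, or reads a fixed position of the register and, depending on the value, writes that position and jumps to another instruction. A stack machine that keeps the register on stack 1 implements an instruction with $O(\ell)$ states, by moving bits to stack 2 and back, or by emptying the stack before an output. The machine is total exactly when the program halts from every instruction and register value. Lemma 6, with $P=1$, $w=2^\ell$ and $n=(Q+1)w$, converts it into a macro scheme in polynomial time.

Take a language in PSPACE, decided by a deterministic Turing machine with a binary tape of polynomial length. For inputs $x$ of a given length, let the register hold the tape and a counter large enough to count all configurations of the Turing machine. The control state and head position are part of the name of the current instruction.

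Before each simulated step, the program decrements the counter. It outputs 1 on acceptance. It outputs 0 on rejection, on attempting to decrement zero, or when the head leaves the tape. From any starting point, after at most one partially executed step, each simulated step decreases the counter. So the program always halts. The cell of the initial configuration for $x$, with a full counter, contains 1 exactly when $x$ is accepted. This proves (a).

For (b), replace the output 1 by instructions that restore the initial register for $x$, with a full counter, and jump to the first instruction. An infinite run must restart infinitely often, so one exists exactly when $x$ is accepted. The construction in Lemma 6 is defined even for machines that are not total, and its result is valid exactly when the machine is total. Since PSPACE is closed under complement, this proves (b). ∎

**Corollary 10.** For every fixed $d\ge2$, the following are equivalent.

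1. There is a query algorithm such that every binary array $M$ has a representation of $(b(M)\log n)^{O(1)}$ bits, from which the algorithm retrieves any symbol in $(b(M)\log n)^{O(1)}$ time.
2. $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.

*Proof.* The array in the proof of Theorem 9(a) depends only on the length of $x$, and both $b(M)$ and $\log n$ are polynomial in that length. Under statement 1, its representation can therefore serve as advice. Under statement 2, we store a smallest macro scheme together with a polynomial-size circuit for the problem of Theorem 9(a). ∎

A causal scheme of size $b$ has height less than $b$, so Corollary 10 does not extend to causal schemes. For these we give a reduction from *set disjointness*: store nonempty sets $S_1,S_2,\dots$ of total size $\sigma$ so as to decide, given $i$ and $j$, whether $S_i\cap S_j=\emptyset$. Constant query time is conjectured to require nearly quadratic space [9].

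**Theorem 11.** If arrays with causal macro schemes of size $b$ can be accessed in polylogarithmic time using $\tilde O(b^\gamma)$ space, for a constant $\gamma$, then set disjointness can be solved with polylogarithmic query time and $\tilde O(\sigma^\gamma)$ space.

*Proof.* Use a program as in the proof of Theorem 9, whose register holds $(i,j)$. For each element $y$ of the union of the sets, it searches for $i$ and then for $j$ in the binary trie of $\{t:y\in S_t\}$, with one instruction per trie node. If both searches succeed, it outputs 1. Otherwise it proceeds to the next element, and it outputs 0 after the last one.

There are $O(\sigma\log\sigma)$ instructions, and all jumps go forward. Lemma 6 gives a causal scheme of size $O(\sigma\log^2\sigma)$, with $n=\sigma^{O(1)}$. Each query is one access to a cell computed directly from $(i,j)$. ∎

## 7 Discussion

We have determined, up to polylogarithmic factors, the worst-case cost of bounding the height of a macro scheme in every fixed dimension. Unlike for strings, the cost is polynomial, and it cannot be avoided by allowing more general phrases. We have also shown that the measure $b$ admits random access with polynomial overhead exactly when PSPACE has polynomial-size circuits.

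Our unconditional bound applies to copying within the array, not to arbitrary data structures. Indeed, the arrays of Section 5 can be accessed quickly by storing their hash functions and computing how often each one remains to be added. By Corollary 10, an unconditional superpolynomial bound for all data structures would separate PSPACE from P/poly.

Several questions remain. We have not tried to optimize the logarithmic factors, and Theorem 2 does not cover $b=o(\log^4n)$ or heights below $\log n$. When the given scheme is causal, our bounds match for polylogarithmic height but not for larger heights. Finally, the schemes produced by Theorem 3 need not be causal. Can the same size be achieved while preserving causality?
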